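\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Wi}{\mathsf{W}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Mh}{\widehat{M}}

\newtheorem*{theorem}{Theorem}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{stmt}{}[subsection]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{abstract}
In characteristic $p$, the reductive quotient $M$ of a connected linear
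algebraic group $G$ need not lift to $G$. The standard example is
$\SL_2$ over the Witt vectors of length two. We show for $p\ge5$ that
Witt vectors are the only obstruction, provided that the composition
factors of the Lie algebra of the unipotent radical have dimension less
than $2p-2$. Namely, $M$ lifts to $G$, uniquely up to conjugacy, once its
semisimple part is replaced by the group of its Witt vector points. The
bound is optimal, and the dimension of $G$ is unrestricted.

We deduce that the classical theorem on existence and conjugacy of Levi
factors holds for every connected subgroup of a reductive group with
Coxeter number at most $p$. Over an algebraically closed field, all
connected subgroups of $\GL_n$ have Levi factors if and only if
$n\le p+2$.
\end{abstract}

\title[Witt vectors and the Levi--Malcev theorem]{Witt vectors and the
Levi--Malcev theorem in characteristic $p$}
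\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Linear groups}
Let $k$ be a field of characteristic $p\ge5$ with algebraic closure
$\kb$. Throughout, $G$ is a connected linear algebraic group over $k$
satisfying the following condition, which is automatic if $k$ is perfect.
\begin{itemize}
\item[\textbf{(R)}] The unipotent radical $R$ of $G$ is defined and split
over $k$.
\end{itemize}
Write $\pi:G\to M=G/R$ for the quotient map. A \emph{Levi factor} is the
image of a homomorphism which is a section of $\pi$. In characteristic
zero, Levi factors exist and are conjugate, by the theorems of Levi,
Malcev and Mostow \cite{Mo56}. Both statements fail in characteristic
$p$; see \cite{Hu67} and \cite[\S3]{Mc10}.

McNinch \cite[Theorem 5.3]{Mc10} proved conjugacy when $\dim R<p$. He
proved existence when $\dim R\le p$ and the character of $\Lie(R)$ is a
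sum of Weyl characters. (His results assume a linearity condition, which
he removed in \cite{Mc14}.) A condition on the dimension alone cannot give
existence: if $\Wi_n$ denotes the ring of Witt vectors of length $n$, the
six dimensional group $\SL_2(\Wi_2)$ has no Levi factor, however large $p$
may be \cite[A.6]{CGP10}. So one must ask what takes the place of the
Levi--Malcev theorem.

Our answer resembles the structure theorem for complete local rings. Such
a ring need not contain its (perfect) residue field, but it receives a
map from the Witt vectors of that field. Let $Z$ be the maximal central
torus of $M$, and let $H$ be the simply connected cover of the derived
group of $M$. The groups $H(\Wi_n)$ are linear algebraic groups over $k$;
see \S\ref{witt-cover}. We call
\[
 q:\Mh=Z\times\varprojlim_n H(\Wi_n)\longrightarrow M
\]
the \emph{Witt cover} of $M$. A \emph{Witt section} of $G$ is a
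$k$-homomorphism $\phi:\Mh\to G$ with $\pi\circ\phi=q$. A
\emph{supplement} to $R$ is a smooth connected closed $k$-subgroup which
$\pi$ maps separably onto $M$.

\begin{theoreml}\label{thmA}
Suppose that every composition factor of $\Lie(R)_{/\kb}$ has dimension
less than $2p-2$. More generally, suppose that no composition factor is
critical in the sense of \S\ref{critical}.
\begin{enumerate}[(i)]
\item $G$ has a Witt section, and any two Witt sections are conjugate by
an element of $R(k)$.
\item Let $H_1,\dots,H_c$ be the quasi-simple factors of $H_{/\kb}$. There
are unique integers $n_i\ge1$ such that, over $\kb$, each Witt section
induces an isogeny from
\[
 Z\times H_1(\Wi_{n_1})\times\cdots\times H_c(\Wi_{n_c})
\]
onto its image.
\item $G$ has a Levi factor if and only if every $n_i$ is $1$, and then all
Levi factors are $R(k)$-conjugate. In particular, $G$ has a Levi factor if
$G_{/\kb}$ has one, or if $G(\kb)$ has no element of order $p^2$.
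\item If $k$ is perfect, the images of the Witt sections are precisely the
minimal supplements to $R$. Thus all minimal supplements are
$R(k)$-conjugate.
\end{enumerate}
\end{theoreml}

Criticality is an explicit condition on the highest weight, and for large
$p$ it is rare. For quasi-simple $H$ with Weyl group $W$, it confines the
lowest non-zero $p$-adic digit of that weight to a set of at most $|W|$
elements. So the theorem allows composition factors of arbitrarily large
dimension. On the other hand, both existence and conjugacy in (i) fail for
a composition factor of dimension exactly $2p-2$, and the bound does not
hold for $p=3$; see \S\ref{examples}. The theorem also applies to smooth
group schemes over a discrete valuation ring; see \S\ref{schemes}.

\subsection{Subgroups of reductive groups}
For groups of small degree the Witt vectors disappear, and we recover the
classical theorem. By the Coxeter number of a reductive group we mean the
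largest Coxeter number of a component of its geometric root system.

\begin{theoreml}\label{thmB}
\begin{enumerate}[(i)]
\item If $G$ is a closed subgroup of a reductive group with Coxeter number
at most $p$, then $G$ has a Levi factor. Any two Levi factors are
$R(k)$-conjugate, and each connected reductive $k$-subgroup of $G$ lies in
one of them.
\item If $G$ is a closed subgroup of $\GL_n$ with $n\le p+2$, then $G$ has
a Levi factor.
\end{enumerate}
\end{theoreml}

For $\GL_n$ both bounds are exact. Conjugacy fails in $\GL_{p+1}$, and
existence fails in $\GL_{p+3}$; see \S\ref{examples-GL}.

\subsection{The method, and earlier work}
Both theorems rest on an analogue of the two Whitehead lemmas.

\begin{theoreml}\label{thmC}
Let $k$ be algebraically closed, and let $L$ be a simple $M$-module which
is not critical. Then $H^1(\Mh,L)=H^2(\Mh,L)=0$.
\end{theoreml}

For $M$ itself this is false, because the Frobenius kernel of $H$ has
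non-zero $H^2$ with trivial coefficients. The main point of the proof is
that the Frobenius kernel of $\varprojlim H(\Wi_n)$ has instead the
\emph{ordinary} cohomology of the Lie algebra $\Lie(H)$; see Theorem
\ref{frobenius}. As a result, Frobenius twisting creates no new classes in
degrees $\le2$.

The closest precedent for Theorem \ref{thmA} is McNinch's result
\cite{Mc02} on a module of dimension at most $p$ for a quasi-simple group.
For $p\ge5$, its second cohomology vanishes unless a Frobenius twist of the
adjoint module is a composition factor. This treats a radical with one
small layer. It cannot be iterated, since after one non-split layer the
next obstruction lies in the cohomology of a non-reductive group. The
conjugacy of genuine Levi factors needs only $H^1(M,L)=0$, which was known
in comparable ranges \cite{Ja97,Mc98}. The number $p+3$ comes from
\cite{Mc03}, where it is shown to be the least degree of a faithful
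representation of $\SL_2(\Wi_2)$; that paper also studies the Lie algebra
of this group. Knop and Pezzini \cite[\S6]{KP15} find Levi factors for the
connected subgroups of certain groups of small rank. The descent of Levi
factors, which Theorem \ref{thmA}(iii) settles for our groups, is studied
in \cite{Mc13,Mc25,HHM26}.

Theorem \ref{frobenius} has two models. One is the identification of the
Frobenius kernel of the additive Witt group with the divided power hull of
the origin in $\mathbf{G}_a$, which is used by Drinfeld \cite{Dr24} and by
Bhatt and Lurie \cite{BL22}. The other is Lazard's comparison of the
cohomology of a $p$-adic analytic group with that of a Lie algebra
\cite{La65}; see \cite{DL25} for the case of Chevalley groups. We do not
use these results.

\subsection{Terminology}
Linear algebraic groups are smooth, and homomorphisms and kernels are
those of group schemes. Cohomology of an affine group scheme is
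Hochschild cohomology; it commutes with extension of the ground field. We
write $V^{[r]}$ for the $r$-th Frobenius twist of a module $V$. A vector
space is identified with the corresponding vector group when convenient.

\section{Some preliminaries}

\subsection{Lifting homomorphisms}
We use the following theorem of McNinch; see also \cite{St13}.

\begin{stmt}[\cite{Mc14}]\label{filtration}
There are closed $k$-subgroups $R=R_0\supset R_1\supset\cdots\supset
R_m=1$, normal in $G$, such that each $R_j/R_{j+1}$ is $G$-equivariantly
isomorphic to a linear representation $V_j$ of $G$.
\end{stmt}

After refining the filtration we may take the $V_j$ to be simple. They are
then $M$-modules, and they are the composition factors of $\Lie(R)$. Since
$R_{j+1}$ is split, the map $R_j(k)\to V_j$ is surjective
\cite[\S2.2]{Mc10}.

Let $A=\varprojlim A_n$ be the limit of a sequence of linear algebraic
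groups along surjective homomorphisms. Then $k[A]=\bigcup k[A_n]$. So a
homomorphism from $A$ to an algebraic group factors through some $A_n$,
and $H^i(A,V)=\varinjlim H^i(A_n,V)$ for finite dimensional $V$. The next
statement is proved like \cite[Theorems 5.1, 5.2]{Mc10}.

\begin{stmt}\label{lifting}
Let $f:A\to M$ be a homomorphism.
\begin{enumerate}[(a)]
\item If $H^2(A,V_j)=0$ for all $j$, then $f$ lifts to a homomorphism
$A\to G$.
\item If $H^1(A,V_j)=0$ for all $j$, then any two lifts of $f$ are
$R(k)$-conjugate.
\end{enumerate}
\end{stmt}

\begin{proof}
A lift $A\to G/R_j$ factors through some $A_n$. Pulling back $G/R_{j+1}$
gives an extension of $A_n$ by $V_j$, and hence a class in $H^2(A_n,V_j)$
\cite[\S4.4]{Mc10}. In case (a) this class dies in some $H^2(A_{n'},V_j)$,
so the lift extends to $G/R_{j+1}$.

Two lifts which agree modulo $R_j$ differ modulo $R_{j+1}$ by a
$1$-cocycle with values in $V_j$. In case (b) it is the coboundary of some
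$v\in V_j$. Conjugating one of the lifts by a preimage of $v$ in $R_j(k)$
makes them agree modulo $R_{j+1}$.
\end{proof}

\subsection{The Witt cover}\label{witt-cover}
Let $H$ be semisimple and simply connected, with Lie algebra $\hh$. The
kernel of $\Wi_n(k)\to k$ is nilpotent. So $H$ has a compatible system of
lifts to semisimple group schemes $\mathscr H$ over the rings $\Wi_n(k)$,
unique up to isomorphism \cite[XXIV, 1.21]{SGA3}. We write $J_n=H(\Wi_n)$
for the functor
\[
 \Lambda\longmapsto\mathscr H(\Wi_n(\Lambda))
\]
on commutative $k$-algebras. If $H$ is split, $J_n$ comes by base change
from the Greenberg transform over $\mathbf F_p$ of a Chevalley group; see
\cite{Gr63} and \cite[A.6]{CGP10}. By Galois descent, $J_n$ is in all cases
a connected linear algebraic group, and its formation commutes with
extension of $k$. Note that $J_1=H$. Put
\[
 \Hh=\varprojlim J_n,\qquad K_n=\ker(\Hh\to J_n),\qquad K=K_1,\qquad
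 K_0=\Hh .
\]
We write $\Ve$ for the shift on Witt vectors, and $\Fr$ for the map raising
each coordinate to the $p$-th power.

\begin{stmt}\label{witt-facts}
Let $k$ be algebraically closed, and let $T$ be a maximal torus of $H$.
\begin{enumerate}[(a)]
\item For $n\ge1$, the map $J_{n+1}\to J_n$ is a separable surjection. Its
kernel $K_n/K_{n+1}$ is equivariantly isomorphic to $\hh^{[n]}$.
\item Teichm\"uller representatives embed $T$ in $\Hh$, and carry the
center of $H$ into the center of $\Hh$.
\item If $\Mh=Z\times\Hh$ is the Witt cover of $M$, then $\ker q=K\times
C$, where $C$ is the finite diagonalizable kernel of $Z\times H\to M$.
\end{enumerate}
\end{stmt}

\begin{proof}
The ideal $\Ve^n\Wi_{n+1}(\Lambda)$ has square zero, and
$a\cdot\Ve^n(b)=\Ve^n(a_0^{p^n}b)$ for $a=(a_0,a_1,\dots)$ and
$b\in\Lambda$. Together with the smoothness of $\mathscr H$, this gives
(a). For (b), note that the Teichm\"uller map is multiplicative and that
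the center is the intersection of the kernels of the roots. Finally, (c)
follows from (b).
\end{proof}

\subsection{Critical modules}\label{critical}
\emph{From here to the end of \S\ref{large}, $k$ is algebraically closed.}
Suppose that $H$ is quasi-simple. Write $X=X^*(T)$, and let $\Phi$ be the
set of roots and $W$ the Weyl group. Fix positive roots with half-sum
$\rho$, and put $w\bullet0=w\rho-\rho$. Let $h$ be the Coxeter number and
$\alpha_0$ the dominant short root. Then $\alpha_0^\vee$ is the highest
coroot, and $\langle\rho,\alpha_0^\vee\rangle=h-1$.

Since $p\ge5$, the index $[X:\Z\Phi]$ is prime to $p$ and $\hh$ is a simple
$H$-module, except when $H=\SL_h$ and $p\mid h$. Let $e_\alpha$ be the
Chevalley root vectors, and put $t_\alpha=[e_\alpha,e_{-\alpha}]$. In all
cases $\hh$ is perfect. As $\alpha$ runs over the simple roots, the
$e_{\pm\alpha}$ generate $\hh$, and the $t_\alpha$ form a basis of
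$\Lie(T)$.

A dominant weight has a unique expansion $\lambda=\sum p^r\lambda_r$ with
restricted \emph{digits} $\lambda_r$. Steinberg's theorem gives
$L(\lambda)=\bigotimes L(\lambda_r)^{[r]}$ for the corresponding simple
module \cite[II.3.17]{Ja03}.

\begin{defn}
A non-zero dominant weight $\lambda$ is \textbf{critical} if, writing
$\lambda=p^r\lambda'$ with $\lambda'\in X$ and $\lambda'\notin pX$, we have
\[
 \lambda'\in\Z\Phi\cap(W\bullet0+pX).
\]
For general $M$, pull a simple $M$-module $L$ back to $Z\times
H_1\times\cdots\times H_c$, where it becomes $\chi\otimes
L(\lambda^{(1)})\otimes\cdots\otimes L(\lambda^{(c)})$. We say that $L$ is
\textbf{critical} if $\chi$ is trivial, some $\lambda^{(i)}$ is non-zero,
and every non-zero $\lambda^{(i)}$ is critical.
\end{defn}

Note that the trivial module is not critical, and that criticality is
unaffected by Frobenius twisting.

\subsection{Ordinary cohomology of the Lie algebra}
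Let $H$ be quasi-simple. The vanishing of $H^2(\hh,k)$ below is classical;
see \cite{vdK73}.

\begin{stmt}\label{lie}
$H^0(\hh,\hh^*)=H^1(\hh,\hh^*)=0$ and $H^1(\hh,k)=H^2(\hh,k)=0$.
\end{stmt}

\begin{proof}
Since $\hh$ is perfect, $H^0(\hh,\hh^*)=H^1(\hh,k)=0$. As $\Lie(T)$ acts
trivially on cohomology, each weight of $T$ on $H^1(\hh,\hh^*)$ has the form
$p\nu$ with $\nu\in X$. It is also a sum of two elements of
$\Phi\cup\{0\}$. So $|\langle p\nu,\beta^\vee\rangle|\le4$ for each long
root $\beta$, whence $\nu=0$.

Thus each class is represented by a $T$-equivariant cocycle
$f:\hh\to\hh^*$. For $t\in\Lie(T)$, the cocycle identity for the pair
$(t,e_\alpha)$ gives $e_\alpha f(t)=0$ for all $\alpha$. Hence $f(t)=0$.
The $t_\alpha$ for simple $\alpha$ are linearly independent, so after
subtracting the coboundary of a vector of weight zero we may assume that
$f(e_\alpha)=0$ for simple $\alpha$. Then
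$0=f(t_\alpha)=e_\alpha f(e_{-\alpha})$. Evaluating at $t_\alpha$ gives
$2f(e_{-\alpha})(e_\alpha)=0$, so $f(e_{-\alpha})=0$. Now $f$ vanishes on
generators, and $f=0$.

Finally, a $2$-cocycle $b$ with values in $k$ gives the $1$-cocycle
$x\mapsto b(x,-)$ with values in $\hh^*$. The latter is a coboundary, and
hence so is $b$.
\end{proof}

\section{Cohomology of the Witt cover}

In \S\S\ref{frobenius}--\ref{trivial}, $H$ is quasi-simple.

\subsection{The Frobenius kernel}\label{frobenius}
The map $\Fr$ induces the Frobenius endomorphism of $J_n$. Let $N_n$ be its
kernel, and put $N=\varprojlim N_n$. Thus $N_1$ is the usual Frobenius
kernel of $H$. The $N_n$-modules are the modules for the restricted
enveloping algebra $u(\Lie J_n)$ \cite[I.9.6]{Ja03}.

Fix $n$, and put $\jj=\Lie(J_n)$ and $\kk=\Lie(K/K_n)$.

\begin{stmt}\label{section}
$N_n$ centralizes $K/K_n$. The projection $\jj\to\hh$ has a unique section
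$\tau$ which is a homomorphism of ordinary Lie algebras, and $\tau(\hh)$
generates $\jj$ as a restricted Lie algebra.
\end{stmt}

\begin{proof}
Embed the Chevalley group in a general linear group over $\Z$. Points of
$N_n$ are congruent to $1$ modulo the ideal $\ker\Fr$ of $\Wi_n(\Lambda)$.
Points of $K/K_n$ are congruent to $1$ modulo the image of $\Ve$. The
product of these two ideals is zero, since $a\Ve(b)=\Ve(\Fr(a)b)$. This
proves the first assertion.

It follows that $\kk$ is central in $\jj$. By \ref{lie}, the section $\tau$
exists and is unique. Uniqueness shows that $\tau$ is $J_n$-equivariant. So
the restricted subalgebra $\mathfrak e$ generated by $\tau(\hh)$ is stable
under $J_n$.

For $\alpha\in\Phi$, let $u_\alpha:\Wi_n\to J_n$ be the root homomorphism.
Let $D_0,\dots,D_{n-1}$ be the coordinate basis of $\Lie(\Wi_n)$. The
$p$-operation of a commutative group is the differential of its
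Verschiebung, so $D_i^{[p]}=D_{i+1}$ for $i<n-1$. The element
$\tau(e_\alpha)-du_\alpha(D_0)$ lies in $\kk$ and has $T$-weight $\alpha$.
It is zero, because the weights of $\kk$ lie in $pX$ by \ref{witt-facts}(a)
while $\alpha\notin pX$. Hence $\mathfrak e$ contains every
$du_\alpha(D_i)$.

For $0\le i<n$, the image of $\mathfrak e\cap\Lie(K_i/K_n)$ in $\hh^{[i]}$
is therefore an $H$-submodule containing all root vectors. Since
$H$-submodules of $\hh$ are ideals, this image is all of $\hh^{[i]}$. Thus
$\mathfrak e=\jj$.
\end{proof}

Let $U(\hh)$ be the ordinary enveloping algebra. For $x\in\hh$, the element
$\xi(x)=x^p-x^{[p]}$ is central in $U(\hh)$, and $\xi$ is $p$-semilinear.
Let $\mathfrak a_n$ be the ideal generated by the $\xi(x)^{p^{n-1}}$.

\begin{stmt}\label{envelope}
$\tau$ induces an isomorphism $U(\hh)/\mathfrak a_n\to u(\jj)$.
\end{stmt}

\begin{proof}
The homomorphism $U(\hh)\to u(\jj)$ is surjective by \ref{section}. It
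takes $\xi(x)$ to $\tau(x)^{[p]}-\tau(x^{[p]})$, which lies in $\kk$. Now
$K/K_n$ is filtered by $n-1$ vector groups, on whose Lie algebras the
$p$-operation is zero. So the $(n-1)$-st iterate of the $p$-operation kills
$\kk$, and $\mathfrak a_n$ maps to zero.

Let $x_1,\dots,x_l$ be a basis of $\hh$. Then $U(\hh)$ is free of rank
$p^l$ over the polynomial ring $k[\xi(x_1),\dots,\xi(x_l)]$. Hence
$U(\hh)/\mathfrak a_n$ has dimension $p^{nl}$. So has $u(\jj)$, since
$\dim\jj=nl$.
\end{proof}

\begin{theorem}
The category of $N$-modules is equivalent to the category of
$\hh$-modules on which every $\xi(x)$ is locally nilpotent. For each
$H$-module $V$ and each $j\ge0$ there is a $T$-equivariant isomorphism
\[
 H^j(N,V)\simeq H^j(\hh,V).
\]
\end{theorem}

\begin{proof}
The isomorphisms \ref{envelope} are compatible as $n$ varies, by the
uniqueness of $\tau$. An $N$-module is a union of $N_n$-modules, so the
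first assertion follows.

We claim that this category is closed under essential extensions of
$U(\hh)$-modules. Let $V'\subset E$ be essential with $V'$ in the category.
Let $z=\xi(x)$, and let $Q\subset E$ be a finitely generated submodule.
Since $U(\hh)$ is noetherian and $z$ is central, for large $m$ we have
\[
 z^m(V'\cap Q)=0\qquad\text{and}\qquad z^mQ\cap\ker(z^m)=0 .
\]
Hence $z^mQ\cap V'=0$, and so $z^mQ=0$. This proves the claim.

An injective $N$-module is therefore equal to its injective hull over
$U(\hh)$. So an injective resolution of $V$ over $N$ is also one over
$U(\hh)$, and the two functors of invariants agree. The resulting
isomorphism respects the action of $T(k)$, because $\tau$ is equivariant.
\end{proof}

\subsection{Frobenius twists}
Frobenius identifies $J_n/N_n$ with $J_n$. Take the
Lyndon--Hochschild--Serre spectral sequences \cite[I.6.6]{Ja03} for
$N_n\subset J_n$ and pass to the limit. For each $H$-module $V$ we obtain
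\begin{equation}\label{lhs}\tag{$\dagger$}
 E_2^{i,j}=H^i\bigl(\Hh,H^j(N,V)^{[-1]}\bigr)\Longrightarrow
 H^{i+j}(\Hh,V).
\end{equation}

\begin{stmt}\label{untwist}
$H^i(\Hh,V^{[1]})\simeq H^i(\Hh,V)$ for $i\le2$.
\end{stmt}

\begin{proof}
We have $H^j(N,V^{[1]})^{[-1]}=H^j(N,k)^{[-1]}\otimes V$. This vanishes for
$j=1,2$ by Theorem \ref{frobenius} and \ref{lie}. Now apply \eqref{lhs}.
\end{proof}

\begin{stmt}\label{noncritical}
If the non-zero dominant weight $\lambda$ is not critical, then
$H^i(\Hh,L(\lambda))=0$ for $i\le2$.
\end{stmt}

\begin{proof}
By \ref{untwist} we may assume that $\lambda\notin pX$. Put $L=L(\lambda)$.
If $\lambda\notin\Z\Phi$, then the center of $H$ acts on $L$ by a
non-trivial character. By \ref{witt-facts}(b) it is a diagonalizable
central subgroup of $\Hh$, so $H^\bullet(\Hh,L)=0$.

Otherwise $\lambda\notin W\bullet0+pX$. Then $H^\bullet(N_1,L)=0$ by the
linkage principle for $N_1$ \cite[II.9.22]{Ja03}. The kernel $N'$ of $N\to
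N_1$ acts trivially on $L$, and it is central in $N$ by \ref{section}. So
each $H^j(N',L)$ is a direct sum of copies of $L$ as an $N_1$-module. It
follows that $H^\bullet(N,L)=0$, and \eqref{lhs} gives the result.
\end{proof}

\subsection{The trivial module}\label{trivial}

\begin{stmt}\label{trivial-coh}
$H^1(\Hh,k)=H^2(\Hh,k)=0$.
\end{stmt}

\begin{proof}
By \ref{lie}, Theorem \ref{frobenius} and \eqref{lhs}, we have
$H^1(\Hh,\hh^*)=0$. Inflation is injective on $H^1$, so \ref{untwist} gives
\[
 H^1(J_n,\hh^{*[r]})=0\qquad(n\ge1,\ r\ge0).
\]
We prove by induction on $n$ that $H^i(J_n,k)=0$ for $i=1,2$. The case
$n=1$ is \cite[II.4.11]{Ja03}. Let $A=K_n/K_{n+1}\simeq\hh^{[n]}$. By
\cite[I.4.27]{Ja03},
\[
 H^1(A,k)=\bigoplus_{r\ge n}\hh^{*[r]},\qquad
 H^2(A,k)={\textstyle\bigwedge^2}H^1(A,k)\oplus\bigoplus_{r>n}\hh^{*[r]}.
\]
Thus $H^1(J_n,H^1(A,k))=0$. In view of the spectral sequence for $A\subset
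J_{n+1}$, it remains to see that $H$ has no invariants on $H^1(A,k)$ or
$H^2(A,k)$.

The modules $\hh^*$ and $\hh^*\otimes\hh^{*[r]}$ with $r>0$ have no
$\hh$-invariants, by \ref{lie}. This leaves $\bigwedge^2\hh^*$. Let $b$ be
an invariant alternating form on $\hh$. Then
\[
 b([x,y],z)=b(x,[y,z])=-b([y,z],x).
\]
Three applications of this identity give $2b([x,y],z)=0$. Since $\hh$ is
perfect, $b=0$.
\end{proof}

\subsection{The Whitehead lemmas}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $L=\chi\otimes\bigotimes L(\lambda^{(i)})$, and apply the K\"unneth
formula to $\Mh=Z\times\prod\Hh_i$. If $\chi$ is non-trivial, then
$H^\bullet(Z,\chi)=0$. If some $\lambda^{(i)}$ is non-zero and not critical,
the corresponding factor vanishes in degrees $\le2$ by \ref{noncritical}.
In the remaining case $L$ is trivial, and \ref{trivial-coh} applies.
\end{proof}

\section{Critical modules are large}\label{large}

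\subsection{Loewy length}
For a module $V$ of a connected linear algebraic group, let $\ell(V)$ be
the least length of a filtration of $V$ on whose successive quotients a
maximal connected unipotent subgroup acts trivially. This number does not
increase on passing to subquotients of $V$ or to connected subgroups.
Moreover,
\[
 \ell(V)\le\dim V,\qquad \ell(V\otimes V')\le\ell(V)+\ell(V')-1 .
\]
For quasi-simple $H$ and a dominant weight $\lambda=\sum p^r\lambda_r$, put
\[
 d(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle,\qquad
 s(\lambda)=\sum_r d(\lambda_r).
\]
The invariant $d$ is the one used by Serre \cite{Se94}. For a simple
$M$-module $L$, put $s(L)=\sum_i s(\lambda^{(i)})$.

\begin{stmt}\label{chain}
Let $\mu$ be dominant, and let $\alpha$ be a simple root with
$m=\langle\mu,\alpha^\vee\rangle>0$. Then
\[
 d(\mu)\ge m(h-1),\qquad
 d(\mu)\ge\langle\mu,\alpha_0^\vee\rangle+h-2,\qquad |W\mu|\ge h .
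\]
\end{stmt}

\begin{proof}
One can pass from $\alpha^\vee$ to $\alpha_0^\vee$ through a chain of $h-1$
positive coroots, adding one simple coroot at each step. Each member
$\beta^\vee$ of the chain has $\langle\mu,\beta^\vee\rangle\ge m$. This
gives the first two inequalities. The $h-1$ weights $s_\beta\mu$ are
distinct from each other and from $\mu$, which gives the third.
\end{proof}

\begin{stmt}\label{loewy}
$\ell(L)\ge s(L)+1$ for each simple $M$-module $L$.
\end{stmt}

\begin{proof}
Let $\mu$ be restricted. Then $L(\mu)$ is generated from a highest weight
vector by the $e_{-\beta}$ with $\beta>0$ \cite[II.3.15]{Ja03}, and hence by
the $e_{-\alpha}$ with $\alpha$ simple. The difference between its highest
and lowest weights has height $d(\mu)$. So some word of length $d(\mu)$ in
these $e_{-\alpha}$ takes a highest weight vector to a non-zero lowest
weight vector.

Now start from a highest weight vector of $\bigotimes
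L(\lambda_r)^{[r]}$. For $r=0,1,\dots$ in turn, apply the word for
$\lambda_r$, with each $e_{-\alpha}$ replaced by the divided power
$e_{-\alpha}^{(p^r)}$. At stage $r$ the earlier tensor factors carry lowest
weight vectors, and the $(r+1)$-st Frobenius kernel acts trivially on the
later ones. So the word acts through the $r$-th factor alone, and the result
is non-zero.

Doing this for each $H_i$, we find a product of $s(L)$ divided powers of
negative root vectors which does not kill $L$. Each of them moves every
term of a filtration as above, taken for the negative unipotent subgroup,
into the next term.
\end{proof}

\subsection{The lowest digit}

\begin{stmt}\label{digit}
Let $H$ be quasi-simple, and let $\mu\in W\bullet0+pX$ be non-zero and
dominant. If $d(\mu)\le p-1$, then $d(\mu)\ge p-2$ and $\mu\notin\Z\Phi$.
\end{stmt}

\begin{proof}
The group $W\ltimes pX$ permutes the affine functions $\beta^\vee+mp$ on
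$X\otimes\mathbf R$, and the alcoves cut out by their zero sets. Let
$\mathcal C$ be the alcove on which the simple coroots and
$p-\alpha_0^\vee$ are positive. By \ref{chain},
\[
 h-1<\langle\mu+\rho,\alpha_0^\vee\rangle\le d(\mu)+1\le p .
\]
So $\rho$ lies in $\mathcal C$, and $\mu+\rho$ lies in its closure. Write
$\mu+\rho=g(\rho)$ with $g(x)=wx+p\nu$. Then $g\mathcal C=\mathcal C$, so
$g$ permutes the functions defining $\mathcal C$. Their values at $\rho$
are $1,\dots,1$ and $p-h+1$. Since $\mu\ne0$, it follows that $p>h$ and
that $\mu$ is $p-h$ times a fundamental weight. By \ref{chain},
\[
 d(\mu)\ge(p-h)(h-1)=p-2+(p-h-1)(h-2)\ge p-2 .
\]
If $\mu\in\Z\Phi$, then $\nu\in\Z\Phi$, because $p>h$ is prime to
$[X:\Z\Phi]$. So $g$ lies in the affine Weyl group $W_p=W\ltimes p\Z\Phi$.
This group acts freely on alcoves, so $g=1$, contrary to $\mu\ne0$.
\end{proof}

\subsection{Lower bounds}\label{bounds}
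We shall use Premet's theorem \cite{Pr88}: if $p\ge5$ and $\mu$ is
restricted, then every dominant weight $\le\mu$ is a weight of $L(\mu)$.

\begin{prop}
Let $L$ be a critical $M$-module.
\begin{enumerate}[(a)]
\item $\ell(L)\ge p$. If $\ell(L)\le p+1$, then just one $H_i$ acts
non-trivially on $L$; it is $\SL_2$, and $L=L(p-2)^{[r]}\otimes L(1)^{[t]}$
with $r<t$.
\item $\dim L\ge2p-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a factor $H_i$ which acts non-trivially. Write its highest weight
as $p^r\lambda'$ with $\lambda'\notin pX$, and let $\mu$ be the lowest digit
of $\lambda'$. Then $\mu\ne0$ and $\mu\in W\bullet0+pX$.

(a) Suppose that $\ell(L)\le p+1$. Then $s(L)\le p$ by \ref{loewy}. Since
$\lambda'\in\Z\Phi$ and $p$ is odd, $s(\lambda')\equiv d(\lambda')\equiv0
\pmod 2$. So $s(\lambda')\le p-1$. By \ref{digit}, $d(\mu)\ge p-2$ and
$\mu\ne\lambda'$. Hence $d(\mu)=p-2$, and $\lambda'$ has exactly one other
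non-zero digit, on which $d$ takes the value $1$. By \ref{chain}, $h=2$.
Each factor acting non-trivially thus contributes $p-1$ to $s(L)$. So there
is only one such factor, and $\ell(L)\ge p$ by \ref{loewy}.

(b) By \ref{loewy} and \ref{digit}, $\dim L(\mu)\ge d(\mu)+1\ge p-1$. So we
are done if $L$ has a non-trivial tensor factor besides $L(\mu)^{[r]}$. We
may therefore assume that $\mu=\lambda'\in\Z\Phi$. By \ref{chain}, each
non-zero dominant weight $\le\mu$ contributes at least $h$ to $\dim
L(\mu)$.

Suppose first that $h<p$. Then $\mu+\rho\in W_p\rho$. Take a minimal
gallery from $\mathcal C$ to the alcove of $\mu+\rho$, and follow the points
of $W_p\rho$ along it. The hyperplanes crossed have equations
$\beta^\vee=mp$ with $\beta>0$ and $m>0$, and they are crossed upwards. So
each step adds a positive integer multiple of a positive root, and the
first step adds $(p-h+1)\alpha_0$. Hence $j\alpha_0\le\mu$ for $1\le j\le
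p-h+1$. Since $2\le h\le p-1$,
\[
 \dim L(\mu)\ge h(p-h+1)\ge2(p-1).
\]

Now suppose that $h\ge p$. Every non-zero dominant weight in $\Z\Phi$ is
$\ge\alpha_0$. So if $\mu\ne\alpha_0$, then $\dim L(\mu)\ge2h\ge2p$. Let
$\mu=\alpha_0$. In type $A$ we have $\dim L(\mu)\ge h(h-1)\ge2p$. In the
other types $h$ is even, and $\alpha_0+\rho=w\rho+p\nu$ with
$\nu\in\Z\Phi$. Take the $W$-invariant inner product with
$(\alpha_0,\alpha_0)=2$; it is integral on $X\times\Z\Phi$. Then
\[
 2h=(\alpha_0+\rho,\alpha_0+\rho)-(\rho,\rho)=2p(w\rho,\nu)+p^2(\nu,\nu).
\]
So $p$ divides $h$, and $\dim L(\mu)\ge h\ge2p$.
\end{proof}

\section{Existence and conjugacy of Witt sections}

\subsection{The image of a Witt section}
In this subsection $k$ is algebraically closed and $\phi$ is a Witt section
of $G$. Write $K^{(i)}_n$ for the subgroup $K_n$ of $\Hh_i$, and
$\hh_i=\Lie(H_i)$. Let $n_i\ge1$ be the least integer with
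$\phi(K^{(i)}_{n_i})=1$.

\begin{stmt}\label{adjoint}
If $n_i>1$, then some composition factor of $\Lie(R)$ is a quotient of
$\hh_i^{[r]}$ for some $r\ge1$.
\end{stmt}

\begin{proof}
The restriction of $\phi$ to $K^{(i)}_{n_i-1}/K^{(i)}_{n_i}$ is non-trivial
and has values in $R$. Choose the largest $j$ such that it has values in
$R_j$. We get a non-zero equivariant homomorphism of vector groups
$\hh_i^{[n_i-1]}\to V_j$. Its homogeneous component of degree $p^a$ is a
module map $\hh_i^{[n_i-1+a]}\to V_j$. One of these components is non-zero,
and $V_j$ is simple.
\end{proof}

\begin{stmt}\label{kernel}
Suppose that $\Lie(R)$ has no critical composition factor. Then
\[
 K(k)\cap\ker\phi=\prod_i K^{(i)}_{n_i}(k).
\]
\end{stmt}

\begin{proof}
We first show that $\hh_i$ is simple whenever $n_i>1$. If it is not simple,
then $H_i=\SL_h$ with $p\mid h$, and the only simple quotient of $\hh_i$ is
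$L(\alpha_0)$. This module is critical, since
$s_{\alpha_0}\bullet0=\alpha_0-h\alpha_0$. So $n_i=1$ by \ref{adjoint}.

Let $g\in K(k)\cap\ker\phi$. Suppose that its $i$-th component lies in
$K_m$ but not in $K_{m+1}$, where $1\le m<n_i$. We drop the index $i$ from
now on. On $k$-points, $K_a$ is the congruence subgroup of level $p^a$. For
$a,b\ge1$ the commutator induces the Lie bracket
\[
 K_a/K_{a+1}\times K_b/K_{b+1}\longrightarrow K_{a+b}/K_{a+b+1}.
\]
Now $\hh$ has trivial center, and $H$ fixes no non-zero vector in $\hh$. So
the commutator of $g$ with a suitable element of $K_{n-1-m}(k)$ lies in
$K_{n-1}$ but not in $K_n$. This commutator lies in $\ker\phi$.

Thus the reduced kernel of $\phi$ on $K_{n-1}/K_n\simeq\hh^{[n-1]}$ is a
non-trivial $H$-stable subgroup. It is not finite, since $H$ is connected
and fixes no non-zero vector. So its Lie algebra is a non-zero submodule of
the simple module $\hh^{[n-1]}$. Hence $\phi(K_{n-1})=1$, contrary to the
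choice of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The field $k$ is again arbitrary. By Proposition \ref{bounds}(b), the first
hypothesis of the theorem implies the second, which we now assume.

(i) Theorem \ref{thmC} gives $H^1(\Mh,V_j)=H^2(\Mh,V_j)=0$ for all $j$,
since this may be checked over $\kb$ and on composition factors. Apply
\ref{lifting} to $q:\Mh\to M$.

(ii) We work over $\kb$. By \ref{kernel}, a Witt section $\phi$ induces a
homomorphism with finite kernel on $Z\times\prod H_i(\Wi_{n_i})$, and this
property determines the $n_i$. They do not depend on $\phi$, by (i).

(iii) Over $\kb$, the diagonalizable group $C$ of \ref{witt-facts}(c) is
mapped by $\phi$ into the unipotent group $R$. So $\phi(C)=1$. If every
$n_i$ is $1$, then $\phi$ kills $\ker q$ and induces a section $M\to G$ over
$k$. Conversely, suppose that $\pi$ has a homomorphic section $\sigma$ over
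$\kb$. Then $\sigma\circ q$ is a Witt section which kills $K$, so every
$n_i$ is $1$. The conjugacy of Levi factors follows from (i).

Finally, let $u_\alpha:\varprojlim\Wi_n\to\Hh_i$ be a root homomorphism.
Then $u_\alpha(p^a)$ lies in $K^{(i)}_a$ but not in $K^{(i)}_{a+1}$. By
\ref{kernel}, $\phi(u_\alpha(1))$ has order $p^{n_i}$. So if $G(\kb)$ has no
element of order $p^2$, every $n_i$ is $1$.

(iv) Let $S$ be the image of $\phi$. Over $\kb$ we have $S\cap R=\phi(\ker
q)=\phi(K)$, which is smooth. So $S$ is a supplement.

Let $S'$ be any supplement. Then $R'=S'\cap R$ is smooth. Its component
group is a central unipotent subgroup of the reductive group
$S'/R'^{\,\circ}$, and so it is trivial. Thus $R'$ is the unipotent radical
of $S'$, and $S'/R'=M$. Since $k$ is perfect, $S'$ satisfies \textbf{(R)}.
The composition factors of $\Lie(R')$ are among those of $\Lie(R)$, so $S'$
has a Witt section by (i). Hence $S'$ contains an $R(k)$-conjugate of $S$,
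and (iv) follows. \qed

\subsection{Group schemes over a discrete valuation ring}\label{schemes}

\begin{cor}
Let $\mathscr A$ be a complete discrete valuation ring with perfect residue
field $k$, and let $\mathscr G$ be a smooth affine $\mathscr A$-group scheme
with special fiber $G$. Suppose that $\Lie(G)_{/\kb}$ has no critical
composition factor; for instance, suppose that $\dim G<2p-2$. Then
$q:\Mh(k)\to M(k)$ lifts to a homomorphism $\Mh(k)\to\mathscr G(\mathscr A)$.
\end{cor}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\mathscr A$. The Greenberg
transforms of $\mathscr G$ are linear algebraic groups $G_m$ with $G_1=G$
and $G_m(k)=\mathscr G(\mathscr A/\mathfrak m^m)$. Each $G_{m+1}\to G_m$ is
a separable surjection, whose kernel is $\Lie(G)^{[r]}$ for some $r\ge0$
\cite{Gr63}. So every $G_m$ has reductive quotient $M$ and satisfies the
hypothesis of Theorem \ref{thmA}. By the conjugacy statement and the
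surjectivity of $G_{m+1}(k)\to G_m(k)$, Witt sections of the $G_m$ can be
chosen compatibly. Now take $k$-points and pass to the limit.
\end{proof}

\section{Subgroups of reductive groups}

\subsection{Proof of Theorem \ref{thmB}(i)}
Let $G\subset\Gamma$, where $\Gamma$ is reductive with Coxeter number $h\le
p$. Over $\kb$, a maximal connected unipotent subgroup of $G$ contains $R$
and lies in the unipotent radical $U$ of a Borel subgroup of $\Gamma$. The
filtration of $\Lie(U)$ by heights of roots has $h-1$ steps, and $U$ acts
trivially on its quotients. Hence $\ell(\Lie R)\le p-1$. By Proposition
\ref{bounds}(a), Theorem \ref{thmA} applies to $G$.

The group $U(\kb)$ is nilpotent of class less than $p$, and it is generated
by elements of order $p$. So it has exponent $p$, by P.~Hall's collection
formula. Thus $G(\kb)$ has no element of order $p^2$. Existence and
conjugacy of Levi factors now follow from Theorem \ref{thmA}(iii).

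Let $M'\subset G$ be connected and reductive. Over $\kb$, each $V_j$ has
$\ell(V_j)\le p-1$ as an $M'$-module, and so has no critical composition
factor. By Theorem \ref{thmC} and the injectivity of inflation,
$H^1(M',V_j)=0$. Let $\sigma:M\to G$ be a homomorphic section of $\pi$. By
\ref{lifting}(b), the inclusion $M'\to G$ is $R(k)$-conjugate to
$\sigma\circ\pi_{|M'}$. So $M'$ lies in a Levi factor. \qed

\subsection{Proof of Theorem \ref{thmB}(ii)}
We need the following part of a theorem of Stewart.

\begin{stmt}[{\cite[Theorem 1]{St10}}]\label{stewart}
Let $L$ be a simple $\SL_2$-module with $H^2(\SL_2,L)\ne0$. Then $L$ is a
Frobenius twist of $L(2p)$, of $L(2p^2-2p-2)$, or of $L((2p-2)(1+p^e))$
with $e>1$.
\end{stmt}

The first of these weights has the digit $2$. The other two have three and
four non-zero digits respectively.

Let $G\subset\GL(V)$ with $\dim V\le p+2$. Choose a composition series of
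$V_{/\kb}$, with factors $Q_1,\dots,Q_m$ numbered from the bottom. These are
$M_{/\kb}$-modules. Each composition factor of $\Lie(R)_{/\kb}$ occurs in
some $\Hom(Q_b,Q_a)$ with $a<b$, and
\[
 \ell(\Hom(Q_b,Q_a))\le\dim Q_a+\dim Q_b-1\le p+1 .
\]

\emph{Suppose first that no $\Hom(Q_b,Q_a)$ with $a<b$ has a critical
composition factor.} Then $G$ has a Witt section $\phi$, by Theorem
\ref{thmA}. Over $\kb$, Theorem \ref{thmC} gives
$\Ext^1_{\Mh}(Q_b,Q_a)=0$ for $a<b$. So $V_{/\kb}\simeq\bigoplus Q_a$ as an
$\Mh$-module. Hence $\phi(K)=1$, and $G$ has a Levi factor by Theorem
\ref{thmA}(iii).

\emph{Now suppose that $\Hom(Q_b,Q_a)$ has a critical composition factor
$L$, for some $a<b$.} By Proposition \ref{bounds}(a), $L=L(p-2)^{[r]}\otimes
L(1)^{[t]}$ for a factor $H_1=\SL_2$, where $r<t$. Write $Q_a=A\otimes A'$
and $Q_b^*=B\otimes B'$. Here $A$ and $B$ are simple $H_1$-modules, while
$A'$ and $B'$ are simple modules for the product of the remaining factors.
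Let $a_j$ and $b_j$ be the digits of the highest weights of $A$ and $B$.
Then $\ell(A)\le s(A)+1\le\dim A$, and the second inequality is strict if
two of the $a_j$ are non-zero. The same holds for $B$.

Since $L$ is a composition factor of $A\otimes B$, we have
\[
 p\le\ell(L)\le s(A)+s(B)+1\le\dim A+\dim B-1\le p+1 .
\]
The element $-1\in\SL_2$ acts trivially on $L$, so $s(A)+s(B)$ is even.
Hence
\[
 s(A)+s(B)=p-1\qquad\text{and}\qquad\dim A+\dim B\ge p+1 .
\]
In particular $a_j+b_j\le p-1$ for all $j$. So the composition factors of
$A\otimes B$ have digits $c_j$ with $c_j\le a_j+b_j$ and $c_j\equiv a_j+b_j
\pmod2$. As $L$ is one of them, $a_r+b_r=p-2$ and $a_t+b_t=1$, and all other
digits of $A$ and $B$ vanish. Thus each composition factor of $A\otimes B$
has exactly two non-zero digits, and both are odd.

Neither $A$ nor $B$ is trivial, since $\dim L=2p-2>p+1$. It follows that
$\dim A'=\dim B'=1$ and $m\le3$. If $m=3$, then the third factor has
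dimension $1$, and $\dim A+\dim B=p+1$. In that case $A$ and $B$ have one
non-zero digit each, so they are $L(p-2)^{[r]}$ and $L(1)^{[t]}$ in some
order.

Consequently the $H_i$ with $i\ne1$ act trivially on every composition
factor of $\Lie(R)_{/\kb}$. As a module for $H_1$, such a factor has at most
two non-zero digits, all of them odd. By \ref{stewart}, its second
cohomology for $H_1$ vanishes. Now $H^\bullet(M,-)=H^\bullet(Z\times H,-)$
on $M$-modules, because $C$ is diagonalizable. The K\"unneth formula and
\cite[II.4.11]{Ja03} therefore give $H^2(M,V_j)=0$ for all $j$. Applying
\ref{lifting}(a) to the identity map of $M$, we obtain a Levi factor. \qed

\section{Examples}\label{examples}

In this section $k$ is algebraically closed.

\subsection{The bound $2p-2$ is optimal}
Let $M=H=\SL_2$, and let
\[
 E=L(2p-2)=L(p-2)\otimes L(1)^{[1]} .
\]
This is a simple module of dimension $2p-2$.

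\begin{stmt}\label{E}
$H^1(\Hh,E)$ and $H^2(\Hh,E)$ have dimension $1$.
\end{stmt}

\begin{proof}
Only weights divisible by $p$ contribute to $H^\bullet(\hh,L(p-2))$. In the
complex $\bigwedge^\bullet\hh^*\otimes L(p-2)$, the only such weights are
$\pm p$. Each occurs once in degree $1$, once in degree $2$, and in no other
degree. The $1$-cochain $f$ of weight $p$ sends $e_{-\alpha}$ to a highest
weight vector $v$. It is a cocycle, since
\[
 t_\alpha f(e_{-\alpha})-f([t_\alpha,e_{-\alpha}])=(p-2)v+2v=0 .
\]
The same holds for the weight $-p$.

By Theorem \ref{frobenius}, $H^j(N,L(p-2))^{[-1]}$ is therefore $L(1)$ for
$j=1,2$, and zero otherwise. So in \eqref{lhs} for $E$, the only non-zero
rows are $j=1,2$, and both have coefficients $L(1)\otimes L(1)=k\oplus
L(2)$. Theorem \ref{thmC} shows that $E_2^{1,j}=E_2^{2,j}=0$. Since
$E_2^{0,1}=E_2^{0,2}=k$, the result follows.
\end{proof}

\begin{prop}
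\begin{enumerate}[(a)]
\item The group $\SL_2\ltimes E$ has Levi factors which are not conjugate.
\item For some $n$, there is an extension $G$ of $\SL_2(\Wi_n)$ by $E$ which
has no Witt section. The composition factors of $\Lie(R)$ have dimension at
most $2p-2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) It is well known that $H^1(\SL_2,E)\ne0$; see for instance \cite{St10}.
Now apply \cite[4.5.2]{Mc10}.

(b) By \ref{E}, some class in some $H^2(J_n,E)$ has non-zero image in
$H^2(\Hh,E)$. Let $G$ be the corresponding extension, and suppose that
$\phi$ is a Witt section of $G$. Theorem \ref{thmA}(i) applies to $J_n$. So
after conjugating $\phi$, we may assume that it lifts the projection $\Hh\to
J_n$. Then the class dies on $\Hh$, which is a contradiction.
\end{proof}

\subsection{Subgroups of $\GL_n$}\label{examples-GL}
The group $\SL_2\ltimes E$ acts faithfully on $L(p-2)\oplus L(1)^{[1]}$ by
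block triangular matrices, with $E=\Hom(L(1)^{[1]},L(p-2))$. So it is a
closed subgroup of $\GL_{p+1}$ with non-conjugate Levi factors. By
\cite[Theorem 2]{Mc03}, the group $\SL_2(\Wi_2)$ is a closed subgroup of
$\GL_{p+3}$, and it has no Levi factor. Together with Theorem \ref{thmB},
these examples give the following.

\begin{stmt}
Every connected closed subgroup of $\GL_n$ has a Levi factor if and only if
$n\le p+2$. Every such subgroup has exactly one conjugacy class of Levi
factors if and only if $n\le p$.
\end{stmt}

\subsection{Characteristic three}
The assumption $p\ge5$ cannot be omitted from Theorem \ref{thmA}. For $p=3$,
the construction in \cite[\S7.1]{Mc10} gives a non-split extension $G$ of
$\SL_3$ by a simple module of dimension $3<2p-2$. The composition factors of
$\mathfrak{sl}_3$ have dimensions $1$ and $7$ in this characteristic. So the
argument of \ref{adjoint} shows that a Witt section of $G$ would kill $K$,
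and would therefore split the extension. Hence $G$ has no Witt section.

\begin{thebibliography}{HHM 26}

\bibitem[BL 22]{BL22} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic
cohomology}, arXiv:2201.06120.

\bibitem[CGP 10]{CGP10} B.~Conrad, O.~Gabber and G.~Prasad,
\emph{Pseudo-reductive groups}, New Math. Monographs 17, Cambridge Univ.
Press, 2010.

\bibitem[DL 25]{DL25} A.~Dotto and B.~V. Le Hung, \emph{Cohomology of
$p$-adic Chevalley groups}, arXiv:2507.13500.

\bibitem[Dr 24]{Dr24} V.~Drinfeld, \emph{Prismatization}, Selecta Math.
(N.S.) \textbf{30} (2024).

\bibitem[Gr 63]{Gr63} M.~J. Greenberg, \emph{Schemata over local rings. II},
Ann. of Math. (2) \textbf{78} (1963), 256--266.

\bibitem[HHM 26]{HHM26} D.~Harbater, J.~Hartmann and G.~McNinch,
\emph{Local-global principles for the existence of Levi factors},
arXiv:2603.26501.

\bibitem[Hu 67]{Hu67} J.~E. Humphreys, \emph{Existence of Levi factors in
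certain algebraic groups}, Pacific J. Math. \textbf{23} (1967), 543--546.

\bibitem[Ja 97]{Ja97} J.~C. Jantzen, \emph{Low-dimensional representations
of reductive groups are semisimple}, in: Algebraic groups and Lie groups,
Cambridge Univ. Press, 1997, 255--266.

\bibitem[Ja 03]{Ja03} J.~C. Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[vdK 73]{vdK73} W.~van der Kallen, \emph{Infinitesimally central
extensions of Chevalley groups}, Lecture Notes in Math. 356, Springer, 1973.

\bibitem[KP 15]{KP15} F.~Knop and G.~Pezzini, \emph{On the $W$-action on
$B$-sheets in positive characteristic}, Represent. Theory \textbf{19}
(2015); arXiv:1308.1495.

\bibitem[La 65]{La65} M.~Lazard, \emph{Groupes analytiques $p$-adiques},
Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[Mc 98]{Mc98} G.~J. McNinch, \emph{Dimensional criteria for
semisimplicity of representations}, Proc. London Math. Soc. (3) \textbf{76}
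(1998), 95--149.

\bibitem[Mc 02]{Mc02} G.~J. McNinch, \emph{The second cohomology of small
irreducible modules for simple algebraic groups}, Pacific J. Math.
\textbf{204} (2002), 459--472.

\bibitem[Mc 03]{Mc03} G.~J. McNinch, \emph{Faithful representations of
$\SL_2$ over truncated Witt vectors}, J. Algebra \textbf{265} (2003),
606--618.

\bibitem[Mc 10]{Mc10} G.~J. McNinch, \emph{Levi decompositions of a linear
algebraic group}, Transform. Groups \textbf{15} (2010), 937--964;
arXiv:1007.2777.

\bibitem[Mc 13]{Mc13} G.~J. McNinch, \emph{On the descent of Levi factors},
Arch. Math. \textbf{100} (2013), 7--24.

\bibitem[Mc 14]{Mc14} G.~J. McNinch, \emph{Linearity for actions on vector
groups}, J. Algebra \textbf{397} (2014), 666--688.

\bibitem[Mc 25]{Mc25} G.~J. McNinch, \emph{Levi decompositions of linear
algebraic groups and nonabelian cohomology}, Pacific J. Math. \textbf{336}
(2025), no.~1--2.

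\bibitem[Mo 56]{Mo56} G.~D. Mostow, \emph{Fully reducible subgroups of
algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Pr 88]{Pr88} A.~A. Premet, \emph{Weights of infinitesimally
irreducible representations of Chevalley groups over a field of prime
characteristic}, Math. USSR-Sb. \textbf{61} (1988), 167--183.

\bibitem[Se 94]{Se94} J.-P. Serre, \emph{Sur la semi-simplicit\'e des
produits tensoriels de repr\'esentations de groupes}, Invent. Math.
\textbf{116} (1994), 513--530.

\bibitem[SGA 3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en
groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[St 10]{St10} D.~I. Stewart, \emph{The second cohomology of simple
$\SL_2$-modules}, Proc. Amer. Math. Soc. \textbf{138} (2010), 427--434.

\bibitem[St 13]{St13} D.~I. Stewart, \emph{On unipotent algebraic
$G$-groups and $1$-cohomology}, Trans. Amer. Math. Soc. \textbf{365} (2013),
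6343--6365.

\end{thebibliography}
\end{document}
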